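\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A short proof of the existence of connecting orbits\\ at critical energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a $C^2$ potential and $\Omega$ a component of $\{U>0\}$.
Fusco, Gronchi and Novaga proved that $\ddot u=U_x(u)$ has zero energy
orbits joining distinct components of $\partial\Omega$, and that these
orbits reach a component of positive diameter in finite time even when
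it contains saddle points of $U$. We give a short, self-contained proof
of this theorem and of its symmetric version. One inequality, inherited
from a minimizing sequence, yields the orbit and locates its ends. One
test function in the first and second variation decides whether the
travel time is finite.
\end{abstract}

\section{Introduction}

Consider a potential $U\in C^2(\R^n;\R)$, with gradient $U_x$ and Hessian
$U_{xx}$, and a connected component $\Omega$ of $\{U>0\}$. Thus $U>0$ in
$\Omega$ and $U=0$ on $\partial\Omega$. Throughout, $\partial\Omega$ is a
compact set with finitely many connected components
$\Gamma_1,\ldots,\Gamma_N$, $N\geq1$. We work in one of the two settings
of \cite{FGN}:
\begin{description}
\item[H] $N\geq2$. When $\Omega$ is unbounded we also require
\begin{equation}\label{sigma}
\sqrt{U(x)}\geq\sigma(|x|)\qquad\text{for } x\in\Omega,\ |x|\geq r_0,
\end{equation}
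for some $r_0>0$ and some $\sigma:[r_0,+\infty)\to[0,+\infty)$ whose
integral diverges at infinity.
\item[H$_s$] $\Omega$ is a bounded set containing $0$, and $U(-x)=U(x)$
for all $x\in\Omega$.
\end{description}
The problem is to find solutions in $\Omega$ of
\begin{equation}\label{newton}
\ddot u=U_x(u)
\end{equation}
that tend to $\partial\Omega$ and have zero energy:
\begin{equation}\label{energy}
\tfrac12|\dot u|^2-U(u)=0.
\end{equation}
This energy level may be critical. We put
$P=\{p\in\partial\Omega:U_x(p)=0\}$ and suppose:
\begin{description}
\item[H$_1$] $P$ is finite, and every $p\in P$ lying on a component
$\Gamma_i$ of positive diameter is hyperbolic, that is, $U_{xx}(p)$ is
invertible.
\end{description}

Our purpose is to give a simple proof of the next two theorems, which are
due to Fusco, Gronchi and Novaga \cite[Theorems 1.1 and 1.2]{FGN}.

\begin{theorem}\label{main}
Suppose $\mathbf H$ and $\mathbf H_1$, and let $\Gamma_-$ be any component
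of $\partial\Omega$. There are a component $\Gamma_+\neq\Gamma_-$ and a
solution $u^*:(T_-,T_+)\to\Omega$ of \eqref{newton}, \eqref{energy}, where
$-\infty\leq T_-<T_+\leq+\infty$, such that
\begin{equation}\label{ends}
\lim_{t\to T_\pm}u^*(t)=x_\pm\in\Gamma_\pm,\qquad
\lim_{t\to T_\pm}\dot u^*(t)=0.
\end{equation}
For each choice of sign:
\begin{enumerate}
\item[(i)] if $T_\pm$ is finite, then $x_\pm\notin P$ and, for $n\geq2$,
$\Gamma_\pm$ has positive diameter;
\item[(ii)] if $T_\pm$ is infinite, then $x_\pm\in P$ and
$\Gamma_\pm=\{x_\pm\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainsym}
Suppose $\mathbf H_s$ and $\mathbf H_1$. There are a component $\Gamma_+$
of $\partial\Omega$ and a solution $u^*:[0,T_+)\to\Omega$ of
\eqref{newton}, \eqref{energy}, where $0<T_+\leq+\infty$, such that
$u^*(0)=0$ and \eqref{ends}, (i), (ii) hold for the sign $+$.
\end{theorem}

For $n\geq2$, (i) and (ii) show that $T_\pm$ is finite exactly when
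$\Gamma_\pm$ has positive diameter, which is the formulation in
\cite{FGN}. The condition $n\geq2$ in (i) is tacit there, and it cannot be
omitted (see Section~\ref{examples}).

\begin{corollary}\label{entire}
Let $n\geq2$. The solution in Theorem~\ref{main} extends to a heteroclinic,
a homoclinic or a $2(T_+-T_-)$-periodic orbit according as both, exactly
one or neither of $\Gamma_\pm$ is a single point. If $\Gamma_+$ has
positive diameter in Theorem~\ref{mainsym}, then $u^*$ extends to an odd
$4T_+$-periodic solution.
\end{corollary}
\begin{proof}
Since $\dot u^*$ vanishes at a finite $T_\pm$, even reflection in that time
continues the solution. Under $\mathbf H_s$, first set $u^*(-t)=-u^*(t)$.
\end{proof}

For non-negative potentials with finitely many zeros, heteroclinic orbits
were obtained from the action functional in \cite{AF,Sou,FGN2} and from the
Jacobi length in \cite{MS,ZS}; condition \eqref{sigma} comes from
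\cite{MS}. Heteroclinic, homoclinic and periodic connections were treated
together by Antonopoulos and Smyrnelis \cite{AS}. After \cite{FGN},
Alessio, Montecchiari and Zuniga \cite{AMZ} proved existence for $C^1$
potentials, and Isneri and Montecchiari \cite{IM} extended their method to
quasilinear systems. These two papers show that an orbit with infinite
travel time accumulates on critical points. Their classification does not
exclude saddles, so it does not give (ii).

Assertion (ii) is the most laborious part of \cite{FGN}. Lemma 2.5 there
excludes regular limit points by an iteration over shrinking domains.
Lemma 2.6 excludes saddles by means of the center manifold theorem, an
expansion of the orbit, and a competitor built from a singular differential
equation. Both are replaced here by Lemma~\ref{infinite}, which needs no
information on how the orbit approaches its limit. The existence argument
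is shorter as well. We use no estimate confining almost minimizers near
their end points, as \cite{AMZ,IM} do, and we do not have to prove that
the limit of a minimizing sequence is admissible. Instead we pass to the
limit in the single inequality \eqref{key}, which gives the equation, the
energy level, and the fact that $\Gamma_+\neq\Gamma_-$.

The ingredients are classical. The functions $\phi_\pm$ below are versions
of Ma\~n\'e's action potential \cite{M,Sor}, or of the weighted distance of
\cite{MS,ZS}, and \eqref{key} is modelled on his semistatic curves. Fixing
the energy by a dilation of time is standard, and is done in
\cite{FGN,AMZ}. Testing the second variation with a long sine arch is the
device of the Bonnet--Myers theorem \cite{My}. Necessary conditions on the
potential at the ends of a minimizer are studied in \cite{AS} and, as we
recall that work, include one on the Hessian. We claim no novelty for these
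principles, only for the short proof assembled from them.

\section{Proof of Theorems \ref{main} and \ref{mainsym}}

We treat the two theorems together. Put
\[
\begin{array}{llll}
K_-=\Gamma_-,&K_+=\partial\Omega\setminus\Gamma_-,&J=\R&
\text{for Theorem~\ref{main}},\\[2pt]
K_-=\{0\},&K_+=\partial\Omega,&J=[0,+\infty)&
\text{for Theorem~\ref{mainsym}}.
\end{array}
\]
The sets $K_\pm\subset\overline\Omega$ are nonempty, compact and disjoint,
and they cover $\partial\Omega$. Let $2\delta=d(K_-,K_+)>0$, where $d$ is
the Euclidean distance.

A \emph{path} is a $W^{1,2}$ map $v$ from a compact interval $I$, of any
length, into $\overline\Omega$. Its action is
\[
\A(v)=\A(v,I)=\int_I\Bigl(\tfrac12|\dot v|^2+U(v)\Bigr)dt\geq0.
\]
Let $a$ be the infimum of $\A$ over the paths from $K_-$ to $K_+$. For
$x\in\Omega$, let $\phi_-(x)$ be the infimum over the paths from $K_-$ to
$x$, and $\phi_+(x)$ the infimum over those from $x$ to $K_+$.
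Concatenation gives, for $x,y\in\Omega$ and every path $v$ from $x$ to $y$,
\begin{equation}\label{triangle}
a\leq\phi_-(x)+\A(v)+\phi_+(y),\qquad a\leq\phi_-(x)+\phi_+(x).
\end{equation}

\begin{lemma}\label{phi}
The functions $\phi_\pm$ are finite and continuous in $\Omega$, and
$\phi_\pm(x)\to0$ as $d(x,K_\pm)\to0$. In particular $a<+\infty$.
\end{lemma}
\begin{proof}
A segment $[x,y]\subset\overline\Omega$, run at unit speed, has action at
most $(\frac12+\max_{[x,y]}U)|x-y|$. Suppose $x\in\Omega$ and
$d(x,K_\pm)<\delta$. A point $y$ of $K_-\cup K_+$ nearest to $x$ lies in
$K_\pm$, and $[x,y)$ misses $\partial\Omega$, so
$[x,y]\subset\overline\Omega$. This gives the limit. Since any two points
of $\Omega$ are joined by a polygonal line in $\Omega$, the functions
$\phi_\pm$ are finite. Segments in small balls show that they are locally
Lipschitz.
\end{proof}

\begin{lemma}\label{limit}
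There is a bounded map $u^*:J\to\overline\Omega$ of class
$W^{1,2}_{\rm loc}$, with $u^*(0)\in\Omega$ and $\A(u^*,J)\leq a$, that has
the following property. If $T_-<T_+$ are the ends of the largest
subinterval of $J$ that contains $0$ and is mapped into $\Omega$, then
\begin{equation}\label{key}
\phi_-(u^*(s))+\A(u^*,[s,t])+\phi_+(u^*(t))\leq a
\qquad\text{for } T_-<s<t<T_+ .
\end{equation}
\end{lemma}
\begin{proof}
Take paths $u_j$ from $K_-$ to $K_+$ with $\A(u_j)\to a$. For
Theorem~\ref{main}, translate time so that $d(u_j(0),K_-)=\delta$. For
Theorem~\ref{mainsym}, let $u_j$ start at time $0$. Extend $u_j$
continuously to $J$ by constants. These constants belong to
$\partial\Omega$, so the action does not change.

The $u_j$ are uniformly bounded. Indeed, if $\Omega$ is unbounded, enlarge
$r_0$ so that $K_-\subset\{|x|<r_0\}$. Then, if $|u_j|$ takes a value
$R>r_0$, \eqref{sigma} gives
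\[
\A(u_j)\geq\int_J\sqrt{2U(u_j)}\,|\dot u_j|\,dt
\geq\sqrt2\int_{r_0}^R\sigma(r)\,dr,
\]
which bounds $R$. Moreover $\dot u_j$ is bounded in $L^2(J)$. Hence a
subsequence converges to a bounded map $u^*:J\to\overline\Omega$, uniformly
and weakly in $W^{1,2}$ on every compact interval $I\subset J$, and
\[
\A(u^*,I)\leq\liminf_{j\to\infty}\A(u_j,I)\leq a.
\]
Either $d(u^*(0),K_-)=\delta$ or $u^*(0)=0$, and in both cases
$u^*(0)\in\Omega$.

Let $T_-<s<t<T_+$. For large $j$ we have $u_j(s),u_j(t)\in\Omega$, and
cutting $u_j$ at the times $s$ and $t$ gives
\[
\phi_-(u_j(s))+\A(u_j,[s,t])+\phi_+(u_j(t))\leq\A(u_j).
\]
Since $\phi_\pm$ are continuous, \eqref{key} follows as $j\to\infty$.
\end{proof}

\begin{lemma}\label{variation}
On $(T_-,T_+)$ the map $u^*$ is a $C^2$ solution of \eqref{newton} and
\eqref{energy}. If $[s,t]\subset(T_-,T_+)$ and $\psi\in C^1([s,t];\R^n)$
vanishes at $s$ and $t$, then
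\begin{equation}\label{var}
\int_s^t\bigl(\dot u^*\cdot\dot\psi+U_x(u^*)\cdot\psi\bigr)d\tau=0,\qquad
\int_s^t\bigl(|\dot\psi|^2+U_{xx}(u^*)\psi\cdot\psi\bigr)d\tau\geq0.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{key} and \eqref{triangle}, $\A(u^*,[s,t])\leq\A(v)$ for every
path $v$ from $u^*(s)$ to $u^*(t)$, whatever its duration. As $u^*([s,t])$
is a compact subset of $\Omega$, we may take $v=u^*+\epsilon\psi$ for small
$|\epsilon|$. The first and second derivatives of $\A(v)$ at $\epsilon=0$
give \eqref{var}.

The identity in \eqref{var} is the weak form of \eqref{newton}. Since
$U_x(u^*)$ is continuous, $u^*$ is a $C^2$ solution, and so
$E=\frac12|\dot u^*|^2-U(u^*)$ is constant. Now take
$v(\tau)=u^*(\tau/\lambda)$ on $[\lambda s,\lambda t]$, with $\lambda>0$.
Its action $\int_s^t(\frac1{2\lambda}|\dot u^*|^2+\lambda U(u^*))\,d\tau$
is least at $\lambda=1$, where its derivative is $-(t-s)E$. Hence $E=0$.
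\end{proof}

The next two lemmas describe $u^*$ near $T_+$. In the setting of
Theorem~\ref{main} they apply equally to $T_-$, by reversing time.

\begin{lemma}\label{finite}
Let $T_+<+\infty$. Then $x_+=u^*(T_+)$ belongs to
$\partial\Omega\setminus P$, and $\dot u^*(t)\to0$ as $t\uparrow T_+$. If
$n\geq2$, the component of $\partial\Omega$ containing $x_+$ has positive
diameter.
\end{lemma}
\begin{proof}
The definition of $T_+$ gives $x_+\in\partial\Omega$, and then
\eqref{energy} gives $\dot u^*(t)\to0$. If $U_x(x_+)$ were zero, uniqueness
for \eqref{newton} with data $(x_+,0)$ at time $T_+$ would force
$u^*\equiv x_+$ on $[0,T_+]$, whereas $u^*(0)\in\Omega$. So
$U_x(x_+)\neq0$, and $U$ is one of the coordinates in a chart centered at
$x_+$. In a small coordinate ball, the half-ball $\{U>0\}$ is connected and
meets $\Omega$, hence lies in $\Omega$. Its flat face is an
$(n-1)$-dimensional disc in $\partial\Omega$ through $x_+$.
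\end{proof}

\begin{lemma}\label{infinite}
Let $T_+=+\infty$. Then $u^*(t)\to p$ and $\dot u^*(t)\to0$ as
$t\to+\infty$, where $p\in P$ and $\{p\}$ is a component of
$\partial\Omega$.
\end{lemma}
\begin{proof}
Let $\omega\subset\overline\Omega$ be the set of limit points of $u^*(t)$
as $t\to+\infty$. It is nonempty and connected, because $u^*$ is bounded
and continuous. We claim that every $p\in\omega$ satisfies
\begin{equation}\label{three}
U(p)=0,\qquad U_x(p)=0,\qquad U_{xx}(p)\geq0 .
\end{equation}
Choose $t_k\to+\infty$ with $u^*(t_k)\to p$, fix $L>0$, and set
$w_k(t)=u^*(t_k+t)$ for $0\leq t\leq L$. Since $u^*$ has finite action,
$\A(w_k)\to0$. Thus $\dot w_k\to0$ in $L^2$, so $w_k\to p$ uniformly, and
$LU(p)=\lim\int_0^LU(w_k)\,dt=0$. Next apply \eqref{var} to the translate
$w_k$ with $\psi(t)=\sin(\pi t/L)\,e$, where $e$ is any unit vector. As
$k\to\infty$ we obtain
\[
\frac{2L}{\pi}\,U_x(p)\cdot e=0,\qquad
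\frac L2\Bigl(\frac{\pi^2}{L^2}+U_{xx}(p)e\cdot e\Bigr)\geq0 .
\]
Since $e$ and $L$ are arbitrary, \eqref{three} follows.

Consequently $\omega\subset P$, and $\omega$ lies in one component $\Gamma$
of $\partial\Omega$. Fix $p\in\omega$. If $\Gamma$ had positive diameter,
$\mathbf H_1$ and \eqref{three} would make $U_{xx}(p)$ positive definite.
Then $p$ would be an isolated zero of $U$, hence an isolated point of
$\Gamma$. This is impossible in a connected set with more than one point.
Therefore $\omega=\Gamma=\{p\}$. So $u^*(t)\to p$, and $\dot u^*(t)\to0$ by
\eqref{energy}.
\end{proof}

Lemmas \ref{limit}--\ref{infinite} prove Theorem~\ref{mainsym}, in which
$T_-=0$. For Theorem~\ref{main} they provide the solution, its limits
$x_\pm\in\partial\Omega$, and assertions (i) and (ii) for the components
containing $x_\pm$. It remains to check that $x_\pm\in K_\pm$. Comparing
\eqref{key} with the second inequality in \eqref{triangle}, first at
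$x=u^*(t)$ and then at $x=u^*(s)$, we find
\[
\phi_-(u^*(t))\geq\A(u^*,[s,t]),\qquad
\phi_+(u^*(s))\geq\A(u^*,[s,t]).
\]
The right-hand side is positive and increases as $t\uparrow T_+$ or
$s\downarrow T_-$. By Lemma~\ref{phi}, $x_+\notin K_-$ and $x_-\notin K_+$.
Hence $x_-\in\Gamma_-$ and $x_+\in\partial\Omega\setminus\Gamma_-$, and
Theorem~\ref{main} is proved. \qed

\begin{remark}
By \eqref{triangle}, equality holds in \eqref{key}. Letting $s\to T_-$ and
$t\to T_+$ gives $\A(u^*,(T_-,T_+))=a$. So the orbit has least action, like
the one found in \cite{FGN}.
\end{remark}

\subsection{On degenerate critical points}

The proof makes little use of $\mathbf H_1$. As the end of the proof of
Lemma~\ref{infinite} shows, $\mathbf H_1$ implies the following condition,
which allows $P$ to be infinite and its points to be degenerate.
\begin{description}
\item[H$_1'$] At every $p\in P$ lying on a component $\Gamma_i$ of positive
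diameter, $U_{xx}(p)$ has a negative eigenvalue.
\end{description}

\begin{proposition}\label{weak}
Theorems \ref{main} and \ref{mainsym} and Corollary~\ref{entire} remain
true with $\mathbf H_1'$ in place of $\mathbf H_1$.
\end{proposition}
\begin{proof}
We used $\mathbf H_1$ only to show that no point of a component of positive
diameter satisfies \eqref{three}. This is exactly $\mathbf H_1'$.
\end{proof}

\section{Examples}\label{examples}

Three examples indicate the scope of the statements.

Let $n=1$, $U(x)=1-x^2$ and $\Omega=(-1,1)$. Up to translation and reversal
of time, the only zero energy solution in $\Omega$ is $\sin(\sqrt2\,t)$. It
reaches the one-point components $\{\pm1\}$ in finite time. This is why (i)
requires $n\geq2$ for its claim about the diameter.

Let $n\geq2$, $U(x)=(1-|x|^2)^2$, and let $\Omega$ be the unit ball. Every
point of the unit sphere is critical, so by uniqueness no zero energy
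solution in $\Omega$ reaches it in finite time. Hence $\mathbf H_1'$ cannot
be dropped from Proposition~\ref{weak}.

Finally, rotating a planar example of \cite{FGN} gives the potential on
$\R^3$
\[
U(x)=\tfrac12(1-x_1^2-x_2^2)^2+\tfrac12(1-4x_3^2)^2-\tfrac12 .
\]
Here $U(0)>0$, and $U\leq0$ on the boundary of the cylinder
$\{x_1^2+x_2^2\leq1,\ |x_3|\leq\frac12\}$. So the component $\Omega$
containing $0$ satisfies $\mathbf H_s$. Inside the cylinder $U$ decreases
strictly along rays from $0$, so $\partial\Omega$ is a topological sphere.
The set $P$ consists of the unit circle in the plane $x_3=0$, where
$\partial^2U/\partial x_3^2=-8$, and the points $(0,0,\pm\frac12)$, where
$\partial^2U/\partial x_1^2=-2$. Thus $\mathbf H_1$ fails, but
$\mathbf H_1'$ holds, and Proposition~\ref{weak} yields an odd periodic
orbit of zero energy.

\end{document}
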